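\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\nt}[1]{\|#1\|_{\mathbb T}}
\renewcommand{\refname}{Bibliography}

\title{From discrete to continuous time:\\ small sets of steps and unbounded functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiplicative method of Bergelson, Leibman and Moreira recovers the mean of a bounded function $f$ from the Ces\`aro limits $L_t$ of the sequences $f(nt)$, provided these exist for almost all small $t$. We show that any set of $t$ of positive measure suffices, and that boundedness can be relaxed to uniform integrability. We then prove that $L_t$ remains almost everywhere constant if $\log^+|f(x)|=o((\log\log x)^{1/3})$, whereas growth $\exp((\log\log x)^\alpha)$ with $\alpha>1/2$ allows $L_t$ to be any measurable function.
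\end{abstract}

\section{Introduction}

Our aim is to find out how far the hypotheses of the ``multiplicative method'' of Bergelson, Leibman and Moreira can be weakened. Let $f$ be a measurable function from $(0,\infty)$ to a separable Banach space $V$, and put
\[
L_t=\lim_{N\to\infty}\frac1N\sum_{n=1}^Nf(nt)
\]
for those steps $t>0$ for which the limit exists. The method rests on Theorem~3.1 of \cite{BLM} (we use the numbering of the arXiv version): \emph{if $f$ is bounded and $L_t$ exists for a.e.\ $t$ in an interval $(0,c)$, then}
\begin{itemize}
\item[(a)] \emph{$L_t$ is equal to a constant $L$ for a.e.\ such $t$, and}
\item[(b)] \emph{$\frac1b\int_0^bf(x)\,dx\to L$ as $b\to\infty$.}
\end{itemize}
In \cite{BLM} this is extended to uniform and multiparameter averages, and is used to turn multiple ergodic theorems for transformations into theorems for flows. It is a Ces\`aro relative of the Croft--Kingman theorem on ordinary limits along progressions $nt$ (see \cite{K} and \cite{BO}). The converse is false, by Marstrand's counterexample to Khinchin's conjecture \cite{Mar}. We know of no later weakening of the two hypotheses.

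The proof in \cite{BLM} uses both of them. Integration over all of $(0,c)$ produces a second-order Ces\`aro mean of $f$, and boundedness supplies the Tauberian condition needed to return to the first order. By comparing the sums with the integrals directly, we obtain the following.

\begin{theorem}\label{t:A}
Let $f$ be integrable on bounded intervals and satisfy
\begin{equation}\label{e:UI}
\lim_{M\to\infty}\limsup_{b\to\infty}\frac1b\int_0^b\|f\|\,1_{\|f\|>M}\,dx=0 .
\end{equation}
If $L_t$ exists on a set of positive measure, then {\rm(a)} holds on this set and {\rm(b)} is true.
\end{theorem}

No null set $E$ of steps can suffice, as the indicator function of $\bigcup_n nE$ shows. The hypothesis on the steps is strictly weaker than that of \cite{BLM}, since every bounded measurable set is the exact set of convergence for some bounded $c_0$-valued $f$ (Theorem~\ref{t:sets}). Condition \eqref{e:UI} holds, for example, if $\|f\|\log^+\|f\|$ has bounded means. It cannot be replaced by boundedness of the means of $\|f\|$, even for functions of arbitrarily slow growth, because (b) then fails (Theorem~\ref{t:sharp}).

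Conclusion (a), however, involves no integral, and one would like it to hold for every measurable $f$. For uniform Ces\`aro limits it does (Theorem~\ref{t:unif}). For standard limits the answer depends on the growth of $f$.

\begin{theorem}\label{t:B}
If $f$ is bounded on bounded intervals and $\log^+\|f(x)\|=o\bigl((\log\log x)^{1/3}\bigr)$, then $L_t$ is a.e.\ constant on the set where it exists.
\end{theorem}

\begin{theorem}\label{t:C}
Let $\alpha>1/2$. For every measurable $L\colon(0,\infty)\to\R$ there is a piecewise continuous $f\colon(0,\infty)\to\R$, vanishing on $(0,3]$ and satisfying $|f(x)|\le\exp\bigl((\log\log x)^\alpha\bigr)$ for $x>3$, such that $L_t=L(t)$ for a.e.\ $t>0$.
\end{theorem}

So (a) is false without a hypothesis on $f$, and on the scale $\exp((\log\log x)^\alpha)$ it breaks down at an exponent between $1/3$ and $1/2$. We have not been able to determine this exponent. The double logarithm appears because it is the typical number of prime factors of an integer $n\le x$.

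The paper is arranged as follows.
\begin{itemize}
\item In Sections~\ref{s:lem} and~\ref{s:pos} we prove Theorem~\ref{t:A} for standard, uniform and multiparameter averages, and along any single F{\o}lner sequence. The liminf and limsup inequalities of \cite{BLM}, which are integrated over $t$, turn out to hold for almost every individual $t$.
\item In Section~\ref{s:const} we prove a stronger form of Theorem~\ref{t:B}. We start from a higher-order version of the dual Tur\'an--Kubilius inequality. The first-order version was used by Hildebrand \cite{Hi} to show that means of multiplicative functions vary slowly. The points where the averages are huge are removed by a dimension count, in the spirit of Smolensky \cite{S} and of Aspnes, Beigel, Furst and Rudich \cite{ABFR}.
\item In Section~\ref{s:ex} we prove Theorem~\ref{t:C}. The model for it is the fact that the parity of $m$ bits agrees on most inputs with a polynomial of degree about $\sqrt m$ (see \cite{ABFR}). We move the model to the line by Kronecker's theorem, which Buczolich and Mauldin \cite{BuM} used in their work on the series $\sum f(nx)$; see also the survey \cite{Bu}. That a non-integrable function can have different ergodic means under two transformations was shown by Major \cite{Maj}.
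\item Section~\ref{s:appl} contains applications to densities, equidistribution and ergodic averages.
\end{itemize}

\section{A lemma on Riemann sums}\label{s:lem}

We write $|\Phi|$ for the Lebesgue measure of $\Phi$, $\nt{x}$ for the distance from $x$ to $\Z$, and $e(x)=e^{2\pi ix}$. Vectors in $\R^d$ are multiplied and divided coordinatewise, and $w(t)=t_1\cdots t_d$. If $0<|\Phi|<\infty$, $f$ is integrable on $\Phi$ and $t\in(0,\infty)^d$, put
\[
I_\Phi f=\frac1{|\Phi|}\int_\Phi f(x)\,dx,\qquad
S_\Phi f(t)=\frac{w(t)}{|\Phi|}\sum_{n\in(\Z\setminus\{0\})^d,\ nt\in\Phi}f(nt).
\]
A sequence $(\Phi_N)$ of such sets is a \emph{F{\o}lner sequence} if $|\Phi_N\triangle(\Phi_N+y)|/|\Phi_N|\to0$ for all $y\in\R^d$. We call $f$ \emph{uniformly integrable along $(\Phi_N)$} if it is integrable on each $\Phi_N$ and
\[
\lim_{M\to\infty}\limsup_{N\to\infty}I_{\Phi_N}\bigl(\|f\|1_{\|f\|>M}\bigr)=0 .
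\]

\begin{lemma}\label{l:weak}
Let $f\colon\R^d\to V$ be uniformly integrable along a F{\o}lner sequence $(\Phi_N)$, let $0<\alpha<\beta$, and let $B\subseteq[\alpha,\beta]^d$ be measurable. Then
$\int_BS_{\Phi_N}f(t)\,dt-|B|\,I_{\Phi_N}f\to0$.
\end{lemma}

\begin{proof}
The substitution $x=nt$ gives
\begin{equation}\label{e:W}
\int_BS_\Phi f(t)\,dt=I_\Phi(W_Bf),\qquad
W_B(x)=\sum_{n\in\N^d}\frac{w(\bar x)}{w(n)^2}\,1_B(\bar x/n),
\end{equation}
where $\bar x=(|x_1|,\dots,|x_d|)$. Since $\sum_{n\ge y}n^{-2}\le2/y$, we have $W_B\le(2\beta)^d$. Applied to $\|f\|$, this also shows that the series $S_\Phi f(t)$ converges absolutely for a.e.\ $t$. We claim that
\begin{equation}\label{e:Wmean}
I_{\Phi_N}\bigl|W_B-|B|\bigr|\to0 .
\end{equation}

If $B$ is a box, then $W_B(x)\to|B|$ as $\min_i|x_i|\to\infty$, because $x\sum_{x/b\le n\le x/a}n^{-2}\to b-a$. A slab $\{|x_i|\le R\}$ has infinitely many disjoint translates, so its density along $(\Phi_N)$ is zero. Thus \eqref{e:Wmean} holds for finite unions of boxes.

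In general, take such a union $B'\subseteq[\alpha,\beta]^d$ for which $D=B\triangle B'$ has measure less than $\eps$. By \eqref{e:W} with $f=1$, the integral of $W_D$ over any translate of $[0,1]^d$ is at most $(1+\beta)^d\eps$. Since $W_D$ is bounded, the F{\o}lner property and dominated convergence give
\[
I_{\Phi_N}W_D=I_{\Phi_N}\Bigl(\int_{[0,1]^d}W_D(\cdot+y)\,dy\Bigr)+o(1)\le(1+\beta)^d\eps+o(1).
\]
As $|W_B-W_{B'}|\le W_D$, this proves \eqref{e:Wmean}. Finally,
\[
\bigl\|I_{\Phi_N}\bigl((W_B-|B|)f\bigr)\bigr\|\le M\,I_{\Phi_N}\bigl|W_B-|B|\bigr|+(2\beta)^dI_{\Phi_N}\bigl(\|f\|1_{\|f\|>M}\bigr).
\]
Let $N\to\infty$ and then $M\to\infty$.
\end{proof}

\section{The multiplicative method on sets of positive measure}\label{s:pos}

\subsection{Limits along a F{\o}lner sequence}

\begin{theorem}\label{t:Fol}
Let $f\colon\R^d\to V$ be uniformly integrable along a F{\o}lner sequence $(\Phi_N)$. Then for a.e.\ $t\in(0,\infty)^d$,
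\begin{equation}\label{e:norm}
\limsup\|I_{\Phi_N}f-v\|\le\limsup\|S_{\Phi_N}f(t)-v\|\quad\text{for all }v\in V,
\end{equation}
and, if $V=\R$,
\begin{equation}\label{e:real}
\liminf S_{\Phi_N}f(t)\le\liminf I_{\Phi_N}f\le\limsup I_{\Phi_N}f\le\limsup S_{\Phi_N}f(t).
\end{equation}
In particular, if $\lim S_{\Phi_N}f(t)$ exists on a set of positive measure, then $L=\lim I_{\Phi_N}f$ exists and $\lim S_{\Phi_N}f(t)=L$ a.e.\ on this set.
\end{theorem}

\begin{proof}
Let $\varphi\colon V\to\R$ be convex and Lipschitz. We show that for a.e.\ $t$,
\begin{equation}\label{e:convex}
\limsup\varphi(I_{\Phi_N}f)\le\limsup\varphi(S_{\Phi_N}f(t)).
\end{equation}
Otherwise there are a number $a<\limsup\varphi(I_{\Phi_N}f)$, an index $N_0$ and a set $B\subseteq[\alpha,\beta]^d$ of positive measure such that $\varphi(S_{\Phi_N}f(t))\le a$ for all $t\in B$ and $N\ge N_0$. By Jensen's inequality, $\varphi\bigl(|B|^{-1}\int_BS_{\Phi_N}f\bigr)\le a$ for $N\ge N_0$. This contradicts Lemma~\ref{l:weak}.

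Taking $\varphi(x)=\pm x$ gives \eqref{e:real}. Taking $\varphi(x)=\|x-v\|$ gives \eqref{e:norm} for a countable dense set of $v$, and hence for all $v$. For the last statement put $v=\lim S_{\Phi_N}f(t)$.
\end{proof}

\subsection{Standard and uniform Ces\`aro limits}

Let $\mathcal B$ be either the family of all boxes $\prod_i(0,b_i]$ (the \emph{standard} scheme) or the family of all boxes $\prod_i(a_i,b_i]$ with $a_i\ge0$ (the \emph{uniform} scheme). Limits over $P\in\mathcal B$ are taken as the shortest side of $P$ tends to infinity, and uniform integrability along $\mathcal B$ is defined as above. Put
\[
A_Pf(t)=\frac1{|P|}\sum_{n\in\N^d\cap P}f(nt).
\]
The next theorem contains Theorem~\ref{t:A}.

\begin{theorem}\label{t:box}
Let $f\colon(0,\infty)^d\to V$ be uniformly integrable along $\mathcal B$. Then all conclusions of Theorem~\ref{t:Fol} hold with $I_Pf$ and $A_Pf(t)$, $P\in\mathcal B$, in place of $I_{\Phi_N}f$ and $S_{\Phi_N}f(t)$.
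\end{theorem}

\begin{proof}
Given $\varphi$, choose boxes $P_N\in\mathcal B$, with shortest side tending to infinity, along which $\limsup_P\varphi(I_Pf)$ is attained. They form a F{\o}lner sequence. Also $S_{P_N}f(t)=A_{P_N/t}f(t)$ and $P_N/t\in\mathcal B$. So \eqref{e:convex} gives $\limsup_P\varphi(I_Pf)\le\limsup_P\varphi(A_Pf(t))$ for a.e.\ $t$, and we finish as before.
\end{proof}

\begin{remark}
For bounded $f$, integrating \eqref{e:real} over $t$ gives the liminf and limsup theorems of Sections~3 and~4 of \cite{BLM}. Letting $t\to0$ in \eqref{e:norm} gives the lim-limsup theorems there.
\end{remark}

In the uniform scheme, the freedom to shrink the set of steps removes every hypothesis from conclusion (a).

\begin{theorem}\label{t:unif}
Let $f\colon(0,\infty)^d\to V$ be any measurable function, and suppose that the uniform limit $\lim_PA_Pf(t)$ exists on a set $E$ of positive measure. Then it equals a constant $L$ a.e.\ on $E$, and $\lim_PI_P(f1_{\|f\|\le M})=L$ for all sufficiently large $M$.
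\end{theorem}

\begin{proof}
Let $t\in E$. For some $l\in\N$, the sums of $f(nt)$ over the boxes with all sides in $\{l,l+1\}$ are bounded. Each term $f(nt)$ is an alternating sum of $2^d$ such sums, since $1_{(n-1,n]}=1_{(n-1,n+l]}-1_{(n,n+l]}$. Hence the sets $E_M=\{t\in E:\sup_n\|f(nt)\|\le M\}$ increase to $E$. As soon as $|E_M|>0$, Theorem~\ref{t:box} applies to $f1_{\|f\|\le M}$ on $E_M$. The resulting constants agree because the sets $E_M$ are nested.
\end{proof}

\subsection{Two examples}

The first example is a weighted relative of the sets of infinite measure that miss almost all multiples (see \cite{Ha}).

\begin{theorem}\label{t:sharp}
For any function $h\ge0$ with $h(x)\to\infty$ there is a measurable $f$ with $0\le f\le h$ such that $\frac1b\int_0^bf\to1$, while for a.e.\ $t$ one has $f(nt)=0$ for all large $n$.
\end{theorem}

\begin{proof}
Choose $1\le b_1<b_2<\cdots$ tending to infinity with $h\ge2^k$ on $[b_k,\infty)$. By Dirichlet's theorem there are arbitrarily large $\tau_k$ with $\nt{\tau_k\log n}\le2^{-k}$ for all $n\le kb_{k+1}$. Put $f(x)=2^k$ if $x\in(b_k,b_{k+1}]$ and $\nt{\tau_k\log x}\le2^{-k-1}$, and $f(x)=0$ elsewhere.

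If $\tau_k$ is large enough, then $|\int_{b_k}^bf-(b-b_k)|\le2^{-k}$ for $b\in[b_k,b_{k+1}]$, and the set
$Z_k=\{t\in[1/k,k]:\nt{\tau_k\log t}\le2^{1-k}\}$
has measure at most $5k2^{-k}$. For $t\in[1/k,k]\setminus Z_k$ we have $f(nt)=0$ whenever $nt\in(b_k,b_{k+1}]$. Apply the Borel--Cantelli lemma.
\end{proof}

\begin{theorem}\label{t:sets}
For any bounded measurable $E\subset(0,\infty)$ there is a bounded measurable $f\colon(0,\infty)\to c_0$ such that $L_t$ exists if and only if $t\in E$.
\end{theorem}

\begin{proof}
We may assume that $E\subseteq(0,1]$. Write $S_b=S_{(0,b]}$, and let $v_p$ be the $p$-adic valuation. For rational $x>0$ let $\psi_p(x)$ be $1$, $-1/(p-1)$ or $0$ according as $v_p(x)\ge0$, $v_p(x)=-1$ or $v_p(x)\le-2$. For rational $r>0$, the mean of the sequence $\psi_p(nr)$ is $1_{v_p(r)\ge0}$. For an integer $Q\ge2$ and $s\ge1/Q$ put
\[
\phi_{Q,s}(x)=\prod_{p\le1/s}\frac{\psi_p(x)-\psi_p(x/p)}2\prod_{1/s<p\le Q}\psi_p(x)\qquad\text{if }x\in\tfrac1{Q!}\N,
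\]
and $\phi_{Q,s}(x)=0$ for other $x>0$. This function has period $Q!$ and is bounded by $1$. By the Chinese remainder theorem, the mean of the sequence $\phi_{Q,s}(nr)$ is
\[
\prod_{p\le1/s}\tfrac121_{v_p(r)=0}\prod_{1/s<p\le Q}1_{v_p(r)\ge0}\prod_{p>Q}\min\bigl(1,p^{v_p(r)}\bigr).
\]
For $r=1$ this is a number $\eta(s)>0$ independent of $Q$. For $r\le1/s$, $r\ne1$, it is at most $1/Q$. The sequence has at most $Q!^2$ nonzero terms in a period, so its sum over any interval is the mean times the length, up to an error of at most $2Q!^2$.

Let $b_Q=Q!^3$. Divide $[1/Q,Q]\setminus E$ into finitely many measurable pieces $Z$, so short that for each $t\ge1/Q$ at most one $s\in Z$ satisfies a relation $nt=ms/Q!\le2b_Q$ with $m,n\in\N$. This is possible because the ratio of two such $s$ lies in a fixed finite set. The coordinates of $f$ are indexed by the pairs $(Q,Z)$. Put $f_{Q,Z}(x)=\phi_{Q,s}(x/s)$ if $x\in(b_Q,2b_Q]\cap\frac s{Q!}\N$ for some $s\in Z$, and $f_{Q,Z}(x)=0$ otherwise. At each $x$ only finitely many coordinates are nonzero.

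If $t\in E$ and $Q\ge1/t$, then $|S_bf_{Q,Z}(t)|\le1/Q+2/Q!$ for all $b$. Since each coordinate of $S_bf(t)$ also tends to $0$, we get $L_t=0$. If $t\notin E$, $Q$ is large and $Z\ni t$, then $S_{b_Q}f_{Q,Z}(t)=0$ and $S_{2b_Q}f_{Q,Z}(t)=\eta(t)/2+o(1)$. So $L_t$ does not exist.
\end{proof}

\section{Constancy of the limit for slowly growing functions}\label{s:const}

In this section and the next, $d=1$ and
\[
S_bf(t)=\frac tb\sum_{n\le b/t}f(nt),\qquad\text{so that}\qquad L_t=\lim_{b\to\infty}S_bf(t).
\]
The following theorem contains Theorem~\ref{t:B}.

\begin{theorem}\label{t:const}
Let $f\colon(0,\infty)\to V$ be integrable on bounded intervals. Assume that for some $M(b)\ge1$,
\begin{equation}\label{e:growth}
\log M(b)=o\bigl((\log\log b)^{1/3}\bigr)\quad\text{and}\quad\frac1b\int_0^b\|f\|\,1_{\|f\|>M(b)}\,dx\to0 .
\end{equation}
Then $L_t$ equals a constant $L$ a.e.\ on the set where it exists. If this set has positive measure and $V=\R$, then $S_bf\to L$ in measure on every bounded interval.
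\end{theorem}

The reason is that the distribution of the values of $S_bf$ is asymptotically invariant under dilations.

\begin{proposition}\label{p:dist}
Let a real-valued $f$ satisfy the assumptions of Theorem~\ref{t:const}, and put $F_b(u)=S_bf(e^u)$. Then for any bounded interval $J$, any $\theta,a\in\R$ and any $\eps>0$,
\[
\limsup_{b\to\infty}\Bigl(\bigl|\{u\in J:F_b(u)\le a\}\bigr|+\bigl|\{u\in J+\theta:F_b(u)\ge a+\eps\}\bigr|\Bigr)\le|J|.
\]
\end{proposition}

\subsection{Differences along primes}

For a function $F$ on an abelian group, let $\Delta_xF=F(\cdot+x)-F$.

\begin{lemma}\label{l:sieve}
Let $|f|\le M$ and $F(u)=S_bf(e^u)$. If $y\ge1$ and $y^{2j}\le be^{-u}$, then
\[
\sum_{p_1<\dots<p_j\le y}\frac{|\Delta_{\log p_1}\cdots\Delta_{\log p_j}F(u)|^2}{p_1\cdots p_j}\le2M^2,
\]
where $p_1,\dots,p_j$ run over the primes.
\end{lemma}

\begin{proof}
Put $X=be^{-u}$ and $a_n=f(ne^u)$. For $m\in\N$ we have $F(u+\log m)=\frac mX\sum_{n\le X,\,m\mid n}a_n$. So, with $q=p_1\cdots p_j$, the difference in the statement equals $\frac1X\sum_{n\le X}a_nc_q(n)$, where
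\[
c_q(n)=\prod_{p\mid q}\bigl(p1_{p\mid n}-1\bigr)=\sum_{h\bmod q,\ (h,q)=1}e(hn/q).
\]
By the Cauchy--Schwarz inequality and the large sieve inequality \cite{MV}, the sum is at most
\[
\frac1{X^2}\sum_{q\le y^j}\ \sum_{h\bmod q,\ (h,q)=1}\Bigl|\sum_{n\le X}a_ne(hn/q)\Bigr|^2\le\frac{X+y^{2j}}{X^2}\sum_{n\le X}|a_n|^2\le2M^2.\qedhere
\]
\end{proof}

\subsection{Two slices of a function with small spectrum}

Fourier coefficients and $L^2$-norms on compact groups are taken with respect to the Haar probability measure.

\begin{lemma}\label{l:slices}
Let $R\ge2$ be an integer, $K=R^4$, $Q=R^5$, and $G=(\Z/Q\Z)\times H$, where $H$ is a finite abelian group. Let $\nu$ be a probability measure on $G$ whose first marginal is uniform on $\{1,\dots,K\}$. For a character $\chi$ of $G$ put $\delta(\chi)=\|1-\chi\|_{L^2(\nu)}$. Let $0<\rho\le1$, and let $P\colon G\to[-R,R]$ satisfy
\begin{equation}\label{e:tail}
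\sum_{\delta(\chi)>\rho}|\hat P(\chi)|^2\le R^{-6}.
\end{equation}
Given $a\in\R$ and $\eps>0$, let $\pi_0$ and $\pi_1$ be the proportions of $v\in H$ with $P(0,v)\le a$ and with $P(1,v)\ge a+\eps$, respectively. Then, with an absolute constant $C$,
\[
\pi_0+\pi_1\le1+C\rho\log R+\frac C{\eps^2R}.
\]
\end{lemma}

\begin{proof}
We will show that the operators of multiplication by $P(0,\cdot)$ and by $P(1,\cdot)$ are unitarily equivalent, up to an error of small rank and an error of small Hilbert--Schmidt norm. Let $N$ be the order of $H$. We write characters of $G$ additively, as $\chi=(\sigma,\xi)$ with $\sigma\in Q^{-1}\Z/\Z$ and $\xi\in\hat H$.

Take independent standard Gaussian variables $X_x,Y_x$, $x\in G$, and put
\[
g(\chi)=\sum_{x\in G}\nu(x)^{1/2}\bigl(X_x\operatorname{Re}\chi(x)+Y_x\operatorname{Im}\chi(x)\bigr).
\]
Then $g(\chi)$ has variance $1$, and $g(\chi)-g(\chi')$ has variance $\delta(\chi-\chi')^2$. The covariance of $g(\sigma,\xi)$ and $g(\sigma',\xi)$ is $r(\sigma'-\sigma)$, where $r(\sigma)=\frac1K\sum_{k=1}^K\cos2\pi k\sigma$. Note that $r(\sigma)<1$ for $\sigma\ne0$, and $r(\sigma)\le1/2$ for $\nt\sigma\ge1/K$.

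Almost surely, $g(\cdot,\xi)$ attains its maximum at a single point $s(\xi)$. Put $\gamma=6\rho\sqrt{\log R}$. Call $\xi$ \emph{stable} if
\[
g(\sigma',\xi)<g(s(\xi),\xi)-2\gamma\qquad\text{whenever }\nt{\sigma'-s(\xi)}\ge1/K .
\]

We first show that most $\xi$ are stable, by the usual conditioning argument for Gaussian maxima (cf.\ \cite{CCK}). Fix $\xi$ and $\sigma$, and let $Z=g(\sigma,\xi)$. Write $g(\sigma',\xi)=r(\sigma'-\sigma)Z+h_{\sigma'}$, where the vector $h$ is independent of $Z$, and let
\[
z=\max_{\sigma'\ne\sigma}\frac{h_{\sigma'}}{1-r(\sigma'-\sigma)}.
\]
Then $s(\xi)=\sigma$ if and only if $Z>z$. Moreover, $Z-g(\sigma',\xi)\ge(1-r(\sigma'-\sigma))(Z-z)$, so $\xi$ is stable if $Z>z+4\gamma$. The standard Gaussian density at $x$ is at most $(1+x^+)\Pr(Z>x)$, and therefore
\[
\Pr(z<Z\le z+4\gamma)\le4\gamma\,\E\bigl[(1+4\gamma+Z^+)1_{s(\xi)=\sigma}\bigr].
\]
Summing over $\sigma$ and using $\E\max_\sigma|g(\sigma,\xi)|\le\sqrt{2\log2Q}$, we get
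\begin{equation}\label{e:unstable}
\Pr(\xi\text{ is not stable})\ll\rho\log R .
\end{equation}

Next, fix $\sigma,\xi,\xi'$ with $\delta(\sigma,\xi-\xi')\le\rho$. Outside an event of probability at most $2Qe^{-\gamma^2/2\rho^2}=2R^{-13}$, we have $|g(\sigma'+\sigma,\xi)-g(\sigma',\xi')|\le\gamma$ for all $\sigma'$. In that case
\[
g(s(\xi')+\sigma,\xi)\ge g(s(\xi'),\xi')-\gamma\ge g(s(\xi)-\sigma,\xi')-\gamma\ge g(s(\xi),\xi)-2\gamma .
\]
If $\xi$ is stable, this forces $\nt{\sigma+s(\xi')-s(\xi)}<1/K$. Hence
\begin{equation}\label{e:phase}
\E\Bigl[1_{\xi\text{ stable}}\,\bigl|e(\sigma)-e(s(\xi)-s(\xi'))\bigr|^2\Bigr]\ll R^{-8}.
\end{equation}

On $L^2(H)$, let $T_c$ be multiplication by $P(c,\cdot)$. Let $U$ be the unitary operator that multiplies the character $\xi$ by $e(s(\xi))$, and let $\Pi$ be the orthogonal projection onto the span of the stable characters. In the basis of characters, $D=T_1-UT_0U^*$ has the entries
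\[
D(\xi,\xi')=\sum_\sigma\hat P(\sigma,\xi-\xi')\bigl(e(\sigma)-e(s(\xi)-s(\xi'))\bigr).
\]
The Cauchy--Schwarz inequality in $\sigma$, together with \eqref{e:phase}, \eqref{e:tail} and $\sum|\hat P|^2\le R^2$, gives
\[
\E\|\Pi D\|_{HS}^2\ll QN\bigl(R^2R^{-8}+R^{-6}\bigr)\ll N/R .
\]
By this, \eqref{e:unstable} and Markov's inequality, we can fix an outcome for which both $\|\Pi D\|_{HS}^2\ll N/R$ and $\operatorname{rank}(1-\Pi)\ll N\rho\log R$.

Let $\mathcal V$ be the space of those $\psi$ in the range of $\Pi$ for which $\psi$ is supported on $\{P(1,\cdot)\ge a+\eps\}$ and $U^*\psi$ is supported on $\{P(0,\cdot)\le a\}$. Counting codimensions, we find
\[
\dim\mathcal V\ge(\pi_0+\pi_1-1)N-\operatorname{rank}(1-\Pi).
\]
Every unit vector $\psi\in\mathcal V$ satisfies $\langle\Pi D\psi,\psi\rangle=\langle T_1\psi,\psi\rangle-\langle T_0U^*\psi,U^*\psi\rangle\ge\eps$. So $\eps^2\dim\mathcal V\le\|\Pi D\|^2_{HS}$, and the lemma follows.
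\end{proof}

\subsection{Dilation invariance}

\begin{proof}[Proof of Proposition~\ref{p:dist}]
The case $\theta=0$ is trivial. Passing to $-f$ interchanges the roles of the two intervals, so we may assume that $\theta>0$. Constants may depend on $J$ and $\theta$, and $b$ is large. Put
\[
\ell=\log\log b,\quad R=\lceil\max(M(b),\ell)\rceil,\quad K=R^4,\quad Q=R^5,\quad j=\lceil\log R\rceil,\quad\rho=\ell^{-1/3},\quad\kappa=e^{-\ell}.
\]
Then $j=o(\ell^{1/3})$. By \eqref{e:W} and \eqref{e:growth}, $S_b(f1_{|f|>R})\to0$ in $L^1$ on compact subsets of $(0,\infty)$. Since $a$ and $\eps$ are arbitrary, we may replace $F_b$ by $F(u)=S_b(f1_{|f|\le R})(e^u)$. Note that $|F|\le R$.

\emph{Random steps.} Let $k$ be uniform on $\{1,\dots,K\}$, and let $X$ be independent of $k$, with density $4/(\ell x)$ on $[e^{\ell/4},e^{\ell/2}]$. Given $k$ and $X$, choose primes $p$ and $q$ uniformly subject to
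\[
\log p\in[X+k\theta,X+k\theta+\kappa],\qquad\log q\in[X,X+\kappa].
\]
By the prime number theorem with the classical error term, for $x\ge e^{\ell/4}$ there are $\gg\kappa e^x/x$ primes with logarithm in $[x,x+\kappa]$. Since $K\theta\le e^{\ell/4}$, the density of $X+k\theta$ is at most $8/(\ell x)$. Hence each of $p$ and $q$ takes any given prime value $r$ with probability $\ll1/(\ell r)$. Both lie between $\exp(e^{\ell/4})$ and $y=\exp(2e^{\ell/2})$.

Take $j$ independent copies $(k_i,p_i,q_i)$ of this triple, and write
\[
x_i=\log(p_i/q_i)=k_i\theta+v_i,\qquad|v_i|\le\kappa .
\]
For $S\subseteq\{1,\dots,j\}$ with $s$ elements let $\Delta_S=\prod_{i\in S}\Delta_{x_i}$. We claim that
\begin{equation}\label{e:DS}
\E\,\frac1Q\int_{-2Q\theta}^{2Q\theta}|\Delta_SF(u)|^2\,du\ll R^2(Cj/\ell)^s .
\end{equation}
Indeed, $\Delta_{x_i}F(u)=\Delta_{\log p_i}F(u)-\Delta_{\log q_i}F(u+x_i)$. So $\Delta_SF$ is a signed sum of $2^s$ functions $\prod_{i\in S}\Delta_{\log r_i}F$ with $r_i\in\{p_i,q_i\}$, each translated by at most $Q\theta$. After enlarging the range of integration to $|u|\le3Q\theta$ we may drop the translations. For each such $u$ we have $y^{2j}\le be^{-u}$. The primes $r_i$ are independent, and two of them coincide with probability $\ll j^2\exp(-e^{\ell/4})$. Thus Lemma~\ref{l:sieve} gives
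\[
\E\Bigl|\prod_{i\in S}\Delta_{\log r_i}F(u)\Bigr|^2\ll s!\,(C/\ell)^sR^2+4^jR^2j^2\exp(-e^{\ell/4})\ll R^2(Cj/\ell)^s,
\]
which proves \eqref{e:DS}.

\emph{Passage to a compact group.} Let $\phi(x)=\cos^{j+1}(\pi x)$ for $|x|\le1/2$, and $\phi(x)=0$ otherwise. Then $\phi\in C^j$ and $|\phi^{(i)}|\le(\pi(j+1))^i$ for $i\le j$. On $\Z\times\R$ put
\[
\tilde P(c,u)=\phi(c/Q)F(u+c\theta),\qquad g_i=(k_i,v_i).
\]
By the Leibniz rule,
\[
\Delta_{g_1}\cdots\Delta_{g_j}\tilde P(c,u)=\sum_S\phi_S(c)\,\Delta_SF(u+c\theta),
\]
where $\phi_S$ is a translate of the iterated difference of $c\mapsto\phi(c/Q)$ with the steps $k_i$, $i\notin S$. We have $\phi_S(c)=0$ for $|c|>Q$, and
\[
|\phi_S|\le\bigl(\pi(j+1)/R\bigr)^{j-s}\le(j/\ell)^{(j-s)/2}.
\]
The intervals $J+c\theta$ have bounded overlap. So \eqref{e:DS} and Minkowski's inequality yield
\[
\E\,\frac1Q\sum_{c\in\Z}\int_J|\Delta_{g_1}\cdots\Delta_{g_j}\tilde P(c,u)|^2\,du\le R^2(Cj/\ell)^j .
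\]

Identify $J$ with the circle $\R/|J|\Z$, and define $P$ on $(\Z/Q\Z)\times(\R/|J|\Z)$ by
\[
P(c,u)=\sum_{c'\equiv c\ (\mathrm{mod}\ Q)}\tilde P(c',u),\qquad u\in J .
\]
At most one term is nonzero, so $|P|\le R$. Also $P(0,u)=F(u)$, and $P(1,u)=F(u+\theta)+o(1)$ uniformly. If $u$ is farther than $j\kappa$ from the ends of $J$, then the $j$-fold difference of $P$ at $(c,u)$ is a sum of at most three such differences of $\tilde P$. The remaining $u$ contribute $\ll j\kappa4^jR^2\le R^2\ell^{-j}$ to its mean square. Therefore
\begin{equation}\label{e:DP}
\E\|\Delta_{g_1}\cdots\Delta_{g_j}P\|_2^2\le R^2(Cj/\ell)^j .
\end{equation}

\emph{Passage to a finite group.} Keep $b$ fixed, so that $g_i$ takes finitely many values. Let $H$ be the subgroup of the circle of order $N$. Replace each $P(c,\cdot)$ by its averages over $N$ equal arcs, and each $v_i$ by a nearest element of $H$. As $N\to\infty$ these step functions tend to $P(c,\cdot)$ in $L^2$, and translation is continuous in $L^2$. So for large $N$ the slices $P(0,\cdot)$ and $P(1,\cdot)$ change by at most $1/R$ in $L^2$, and \eqref{e:DP} remains true with an extra factor $2$.

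Now $P$ is a function on $(\Z/Q\Z)\times H$. Let $\nu$ be the law of $g_1$. By Parseval's identity and independence, the left side of \eqref{e:DP} equals $\sum_\chi|\hat P(\chi)|^2\delta(\chi)^{2j}$. Hence
\[
\sum_{\delta(\chi)>\rho}|\hat P(\chi)|^2\le2R^2\bigl(Cj\ell^{-1/3}\bigr)^j\le R^{-6},
\]
because $j\ell^{-1/3}\to0$ and $j\ge\log R$. Since $\rho\log R\to0$ and $R\to\infty$, Lemma~\ref{l:slices}, applied with $a+\eps/3$ and $\eps/3$ in place of $a$ and $\eps$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:const}]
We may assume that $L_t$ exists on a set $E$ of positive measure. First let $V=\R$. Take a density point $u_0$ of $\log E$ at which $u\mapsto L_{e^u}$ is approximately continuous, and put $L=L_{e^{u_0}}$. Given $\eps>0$, there is an interval $J\ni u_0$ with $|J|\le1$ such that, for all large $b$, we have $|F_b-L|\le\eps$ on a subset of $J$ of measure at least $(1-\eps)|J|$. Applying Proposition~\ref{p:dist} to $f$ and to $-f$, we get
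\[
\limsup_{b\to\infty}\bigl|\{u\in J+\theta:|F_b(u)-L|\ge2\eps\}\bigr|\le2\eps|J|\qquad\text{for every }\theta .
\]
A bounded interval $J'$ is covered by finitely many translates of $J$ of total length at most $|J'|+1$. Hence $F_b\to L$ in measure on $J'$. It follows that $S_bf\to L$ in measure on bounded intervals, and that $L_t=L$ a.e.\ on $E$.

For general $V$, apply this to $\lambda\circ f$, where $\lambda$ runs over a countable separating family of real-linear functionals of norm $1$.
\end{proof}

\begin{remark}
For real-valued $f$, even a bounded one, we do not know whether convergence on a set of positive measure implies convergence almost everywhere. By Theorem~\ref{t:sets} it does not for $V=c_0$.
\end{remark}

\section{Functions with prescribed limits}\label{s:ex}

Put $b_m=\exp(e^m)$. We will build the function of Theorem~\ref{t:C} separately on each interval $(b_m,b_{m+1}]$, from the following blocks.

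\begin{proposition}\label{p:block}
Let $\sigma\in\R$ and $\beta>1/2$. For all large $m$ there are a continuous function $f_m\colon(0,\infty)\to\mathbb C$ and a set $Z_m$ with $|Z_m|\le m^{-2}$ such that $|f_m|\le\exp(m^\beta)$ on $[b_m,b_{m+1}]$ and
\[
|S_bf_m(t)-t^{i\sigma}|\le3/m\qquad\text{for all }b\in[b_m,b_{m+1}],\ t\in[1/m,m]\setminus Z_m .
\]
\end{proposition}

For $\sigma=0$ take $f_m=1$. From now on $\sigma\ne0$ is fixed, $m$ is large, and constants may depend on $\sigma$.

\subsection{Mean values of some multiplicative functions}

Divide the primes into classes $\mathcal P_1,\dots,\mathcal P_m$, putting the $k$th prime into $\mathcal P_l$ if $k\equiv l\pmod m$. For $\xi\in\Z^m$ let $\chi_\xi$ be the completely multiplicative function with $\chi_\xi(p)=p^{i\sigma\xi_l}$ for $p\in\mathcal P_l$. Let $z(\xi)$ be the proportion of zero coordinates of $\xi$.

We will use Lemma~4.3 of \cite{GS}: if $g$ is multiplicative and $|g|\le1$, then
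\begin{equation}\label{e:GS}
\sum_{n\le x}\frac{g(n)}n\ll1+\log x\cdot\exp\Bigl(-\frac12\sum_{p\le x}\frac{1-\operatorname{Re}g(p)}p\Bigr).
\end{equation}
The next lemma is proved by the classical method of Wirsing \cite{W}. We give the details because we need uniformity in $m$.

\begin{lemma}\label{l:mean}
Suppose that $z=z(\xi)\ge9/10$ and $\max_l|\xi_l|\le m^{10}$. Then there is $c_\xi\in\mathbb C$ with $|c_\xi|\ge m^{-C}$ such that, for $X\ge3$ and $t\in[1/m,m]$,
\[
\frac1X\sum_{n\le X}\chi_\xi(n)\,|\log nt|^{1-z}=c_\xi+O\bigl(m^C(\log X)^{-1/5}\bigr).
\]
\end{lemma}

\begin{proof}
Write $\chi=\chi_\xi$ and $\kappa_l=\sigma\xi_l$. The sums $\sum_{p\le y,\,p\in\mathcal P_l}\log p$ for different $l$ differ by at most $\log y$, so each of them is $y/m+O(y/\log^22y)$. By partial summation,
\begin{equation}\label{e:primes}
\sum_{n\le y}\chi(n)\Lambda(n)=\frac1m\sum_{l=1}^m\frac{y^{1+i\kappa_l}}{1+i\kappa_l}+O\Bigl(\frac{m^Cy}{\log^22y}\Bigr),\qquad y\ge1 .
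\end{equation}
It follows that
\begin{equation}\label{e:mertens}
\sum_{p\le x}\frac{\chi(p)}p=z\log\log x+O(\log m),\qquad x\ge3 .
\end{equation}
Indeed, the primes up to $\exp(m^C)$ contribute $O(\log m)$. For the larger primes we sum \eqref{e:primes} by parts, noting that $\int y^{i\kappa_l-1}\,dy/\log y$ over any subinterval of $[2,\infty)$ is $O(1)$ when $\kappa_l\ne0$.

Both estimates hold for every $\xi$ with $\max|\xi_l|\le2m^{10}$, whatever the value of $z(\xi)$. If $\kappa_l\neq0$, then $\chi(n)n^{-i\kappa_l}=\chi_{\xi'}(n)$, where $\xi'=\xi-(\xi_l,\dots,\xi_l)$ and $z(\xi')\le1/10$. So \eqref{e:GS} and \eqref{e:mertens} for $\xi'$ give
\[
\sum_{n\le x}\chi(n)n^{-1-i\kappa_l}\ll m^C(\log x)^{2/3}.
\]
Let $T(x)=\sum_{n\le x}\chi(n)$. From $\log=1*\Lambda$, \eqref{e:primes} and the last bound we obtain
\[
T(x)\log x=\sum_{n\le x}\chi(n)\sum_{k\le x/n}\chi(k)\Lambda(k)+O(x)=zx\sum_{n\le x}\frac{\chi(n)}n+O\bigl(m^Cx(\log x)^{2/3}\bigr).
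\]

Put $U(v)=\int_0^vT(e^u)e^{-u}\,du=\sum_{n\le e^v}\chi(n)/n+O(1)$. Then $vU'(v)=zU(v)+O(m^Cv^{2/3})$ for $v\ge1$. Thus $(v^{-z}U)'\ll m^Cv^{-z-1/3}$, which is integrable at infinity. So $U(v)=c'v^z+O(m^Cv^{2/3})$ for some $c'$, and with $c_\xi=zc'$,
\begin{equation}\label{e:T}
T(x)/x=c_\xi(\log x)^{z-1}+O\bigl(m^C(\log x)^{-1/3}\bigr).
\end{equation}

As $s\to0^+$, \eqref{e:T} gives $s^z\sum_n\chi(n)n^{-1-s}\to c_\xi\Gamma(z)$. On the other hand, by the Euler product and \eqref{e:mertens},
\[
\Bigl|\sum_n\chi(n)n^{-1-s}\Bigr|\gg\exp\Bigl(\operatorname{Re}\sum_{p\le e^{1/s}}\frac{\chi(p)}p\Bigr)\ge m^{-C}s^{-z}.
\]
Hence $|c_\xi|\ge m^{-C}$.

Finally, $|a^{1-z}-1|\le|a-1|$ for $a\ge0$, and so
\[
\bigl||\log nt|^{1-z}-(\log X)^{1-z}\bigr|\le(\log X)^{-z}|\log(nt/X)|.
\]
The average of the right side over $n\le X$ is $\ll(\log X)^{-z}\log m$. It remains to multiply \eqref{e:T} by $(\log X)^{1-z}$ and to note that $1-z-1/3<-1/5$.
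\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Proposition~\ref{p:block}]
We first approximate $e^{i(x_1+\dots+x_m)}$, on most of the torus $(\R/2\pi\Z)^m$, by a sum of characters each of which involves few variables.

Let $\psi(x)$ be the representative of $x$ in $(-\pi,\pi]$, and let $\tilde\psi$ be the partial sum of order $m^9$ of its Fourier series. The coefficients of $\psi$ have moduli $1/|h|$, $h\ne0$. So $\|\psi-\tilde\psi\|_2^2\le2m^{-9}$, and the moduli of the coefficients of $\tilde\psi$ add up to at most $m$. Put
\[
k=\lceil\sqrt m\log^2m\rceil,\qquad Y(x)=\sum_{l=1}^m\tilde\psi(x_l),\qquad P(x)=\sum_{r=0}^{k-1}\frac{(iY(x))^r}{r!}=\sum_{\xi\in\Xi}a_\xi e^{i\xi\cdot x}.
\]
Every $\xi\in\Xi$ has at most $k$ nonzero coordinates, each of modulus at most $m^{10}$. Also $\sum|a_\xi|\le m^{2k}$.

Call $x$ \emph{good} if
\begin{equation}\label{e:good}
\Bigl|\sum_{l<m}\psi(x_l)\Bigr|\le\sqrt m\log m\qquad\text{and}\qquad|\psi(x_l)-\tilde\psi(x_l)|\le m^{-2}\ \text{ for all }l\le m .
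\end{equation}
For good $x$ we have $|Y(x)|\le2\sqrt m\log m$, so $|P(x)-e^{iY(x)}|\le|Y(x)|^k/k!\le1/m$. Hence
\begin{equation}\label{e:parity}
\bigl|P(x)-e^{i(x_1+\dots+x_m)}\bigr|\le2/m\qquad\text{for good }x .
\end{equation}
By Hoeffding's inequality, the first condition in \eqref{e:good} fails with Haar probability at most $m^{-4}$. By Chebyshev's inequality, each of the other $m$ conditions fails with probability at most $2m^{-5}$. All these events have boundaries of measure zero.

Now we pass to the line. By Kronecker's theorem, for each $l<m$ there are arbitrarily large $\tau_l$ with the following property: for the primes $p\le mb_{m+1}$, the number $p^{i\tau_l}$ is as close as we wish to $p^{i\sigma}$ if $p\in\mathcal P_l$, and to $1$ otherwise. Then $\tau_m=\sigma-\sum_{l<m}\tau_l$ has the same property for $l=m$. So we can arrange that $\tau=(\tau_1,\dots,\tau_m)$ satisfies
\begin{equation}\label{e:kron}
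|n^{i\xi\cdot\tau}-\chi_\xi(n)|\le e^{-2m}\qquad\text{for all }n\le mb_{m+1},\ \xi\in\Xi .
\end{equation}
Subject to this, let $\tau_1,\tau_2/\tau_1,\dots,\tau_{m-1}/\tau_{m-2}$ tend to infinity, and let $t$ be uniform on $[1/m,m]$. By the Riemann--Lebesgue lemma, the law of $(\tau_l\log t)_{l<m}$ modulo $2\pi$ tends to Haar measure, and so does the law of $\tau_m\log t$. We can therefore fix $\tau$ for which
\[
Z_m=\{t\in[1/m,m]:\tau\log t\text{ is not good}\}
\]
has measure at most $4m^{-3}\le m^{-2}$.

With $c_\xi$ as in Lemma~\ref{l:mean}, define
\[
f_m(x)=\sum_{\xi\in\Xi}\frac{a_\xi}{c_\xi}\,|\log x|^{1-z(\xi)}\,x^{i\xi\cdot\tau}.
\]
Since $1-z(\xi)\le k/m$, on $[b_m,b_{m+1}]$ we have $|f_m|\le m^{2k+C}e^{2k}\le\exp(m^\beta)$.

Let $b\in[b_m,b_{m+1}]$, $t\in[1/m,m]$ and $X=b/t$. Then $X\le mb_{m+1}$ and $\log X\ge e^m/2$. By \eqref{e:kron} and Lemma~\ref{l:mean},
\[
S_bf_m(t)=\sum_{\xi\in\Xi}a_\xi t^{i\xi\cdot\tau}+O\bigl(m^{2k+C}e^{-m/5}\bigr)=P(\tau\log t)+o(1/m).
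\]
As $\tau_1+\dots+\tau_m=\sigma$, the proposition follows from \eqref{e:parity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Fix $\beta$ with $1/2<\beta<\alpha$. Approximating $L(e^u)$ in measure on $[-r,r]$ by trigonometric polynomials, we find finite linear combinations $G_r$ of functions $t^{i\sigma}$ such that $G_r\to L$ a.e. Let $r(m)\to\infty$ so slowly that, for all $m\ge m_0$, Proposition~\ref{p:block} applies to every exponent of $G_{r(m)}$, and both the number of its terms and the sum of the moduli of its coefficients are at most $\sqrt m$.

Form the corresponding linear combination of blocks and take its real part $g_m$. If $m_0$ is large, then $|g_m|\le\exp(m^\alpha)$ on $[b_m,b_{m+1}]$. Moreover,
\[
|S_bg_m(t)-\operatorname{Re}G_{r(m)}(t)|\le3m^{-1/2}\qquad\text{for all }b\in[b_m,b_{m+1}]
\]
and all $t\in[1/m,m]$ outside a set of measure at most $m^{-3/2}$.

Put $f=g_m$ on $(b_m,b_{m+1}]$ for $m\ge m_0$, and $f=0$ on $(0,b_{m_0}]$. Then $f$ has the required growth. By the Borel--Cantelli lemma, for a.e.\ $t$,
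\[
t\sum_{b_m<nt\le b}f(nt)=b\,S_bg_m(t)-b_mS_{b_m}g_m(t)=(b-b_m)L(t)+o(b)
\]
as $m\to\infty$, uniformly in $b\in[b_m,b_{m+1}]$. Since $b_{m+1}\ge2b_m$, adding these relations gives $S_bf(t)\to L(t)$.
\end{proof}

\section{Applications}\label{s:appl}

\subsection{Density of sets}

Taking $f=1_S$ in Theorem~\ref{t:box}, we obtain a pointwise form of Theorems~6.2 and~6.4 of \cite{BLM}.

\begin{theorem}
Let $S\subseteq(0,\infty)^d$ be measurable, and let $S_t=\{n\in\N^d:nt\in S\}$. Then for a.e.\ $t$ the lower and upper densities satisfy
\[
\underline{\mathrm D}(S_t)\le\underline{\mathrm D}(S)\le\overline{\mathrm D}(S)\le\overline{\mathrm D}(S_t).
\]
The same is true for the lower and upper uniform densities.
\end{theorem}

\subsection{Distribution of orbits}

Let $X$ be a compact metric space, let $g\colon(0,\infty)^d\to X$ be measurable, and fix the standard or the uniform scheme. Let $\mathcal M$ and $\mathcal M_t$ be the sets of weak-$*$ limit points of the measures $\frac1{|P|}\int_P\delta_{g(x)}\,dx$ and $\frac1{|P|}\sum_{n\in\N^d\cap P}\delta_{g(nt)}$, respectively.

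\begin{theorem}
For a.e.\ $t$, the set $\mathcal M$ lies in the closed convex hull of $\mathcal M_t$. In particular, suppose that for all $t$ in a set of positive measure the sequence $g(nt)$ is uniformly distributed (respectively, well distributed) with respect to some measure $\mu_t$. Then almost all these measures coincide, and $g$ is uniformly distributed (respectively, well distributed) with respect to their common value.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{t:box} to $h\circ g$, with $h$ in a countable dense subset of $C(X,\R)$. For a.e.\ $t$ we get $\max_{\mu\in\mathcal M}\int h\,d\mu\le\max_{\mu\in\mathcal M_t}\int h\,d\mu$ for these $h$, and hence for all $h$. The Hahn--Banach theorem finishes the proof.
\end{proof}

\subsection{Divergence of ergodic averages}

Because the inequalities \eqref{e:real} hold for almost every step, they also carry counterexamples from continuous time to discrete time. Let $(X,\mu)$ be a probability space, and let $F\colon(0,\infty)\times X\to\R$ be bounded and jointly measurable. For example, one may take $F(x,\omega)=\prod_if_i(T_i^{a_i(x)}\omega)$, with measurable flows $T_i$, Borel functions $a_i$ and bounded measurable $f_i$.

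\begin{theorem}
For a.e.\ $t>0$ one has
\[
\limsup_{N\to\infty}\frac1N\sum_{n=1}^NF(nt,\omega)\ge\limsup_{b\to\infty}\frac1b\int_0^bF(x,\omega)\,dx\qquad\text{for a.e.\ }\omega,
\]
and the reverse inequality for the lower limits. In particular, if the continuous averages diverge on a set $X_0\subseteq X$, then for a.e.\ $t$ the discrete averages diverge a.e.\ on $X_0$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{t:box} to $F(\cdot,\omega)$ for each $\omega$, and use Fubini's theorem.
\end{proof}

\end{document}
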